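\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Geodesic selection by the Hofer--Zehnder capacity without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bimmermann and Sohn determined the Hofer--Zehnder capacity of the codisk bundle of an ellipsoid in $\R^3$. We extend their result to a $C^2$-open set of Riemannian two-spheres containing all ellipsoids. On this set the capacity is the minimum of twice the systole and the min--max length of the family of all circles. The lower bound comes from Liouville forms with poles, and replaces integrability by inequalities between lengths and crossing numbers of geodesics. The min--max upper bound holds for every metric. We also show that the formula fails for some positively curved spheres, by embedding their codisk bundles into a del Pezzo surface of degree one.
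\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth function $H\ge0$ on a symplectic manifold $(M,\omega)$ is \emph{admissible} if it is zero on some nonempty open set, equals $\max H$ off a compact subset of the interior, and all its nonconstant periodic orbits have period greater than $1$. The Hofer--Zehnder capacity $c_{HZ}(M)$ is the supremum of $\max H$ over these functions \cite{HZ}.

\head{Codisk bundles.}
Let $g$ be a smooth Riemannian metric on $S^2$. We write $D_gS^2\subset(T^*S^2,d\lambda)$ for its unit codisk bundle, $\ell$ for length, and $\sys(g)$ for the length of a shortest closed geodesic. For the round metric the capacity equals the systole \cite{Bim}. Bimmermann and Sohn \cite[Thm.~5]{BS}, building on \cite{Irie,BC}, bound it by twice the diastole. Together with \cite[App.~A]{BK} this gives
\begin{equation}\label{twosys}
c_{HZ}(D_gS^2)\le2\,\sys(g)\qquad\text{if $g$ has positive curvature.}
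\end{equation}

\head{Ellipsoids.}
The main theorem of \cite{BS} states that every ellipsoid $E\subset\R^3$ satisfies
\begin{equation}\label{BSformula}
c_{HZ}(DE)=\min\{\ell(\eta),2\,\sys\},
\end{equation}
where $\eta$ is a shortest simple closed geodesic of Morse index $3$. For ellipsoids of revolution, Ferreira, Ramos and Vicente had obtained the same value for the Gromov width \cite{FRV}. In both papers the lower bound depends on the complete integrability of the geodesic flow. Arbitrarily small perturbations of an ellipsoid can create positive topological entropy \cite{KW}, so these arguments do not apply to nearby metrics.

\head{Beyond ellipsoids.}
For a general metric we replace $\ell(\eta)$ by a min--max value in the spirit of Lusternik and Schnirelmann. The parametrized circles on $S^2$ form the family
\[
u^0_{A,h}(t)=A\bigl(\sqrt{1-h^2}\cos2\pi t,\sqrt{1-h^2}\sin2\pi t,h\bigr),\qquad(A,h)\in SO(3)\times[-1,1].
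\]
Consider continuous maps $u\colon SO(3)\times[-1,1]\to C^\infty(S^1,S^2)$ whose values are embedded for $|h|<1$ and constant for $|h|=1$. We call $u$ a \emph{sweepout} if it is homotopic to $u^0$ among such maps, and set
\[
\ell_3(g):=\inf_u\max_{A,h}\ell(u_{A,h}).
\]
This number depends continuously on $g$ in the $C^0$-topology.

\begin{bigthm}\label{A}
There is a $C^2$-open set $\mathcal U$ of Riemannian metrics on $S^2$, containing the metric of every ellipsoid, such that
\begin{equation}\label{formula}
c_{HZ}(D_gS^2)=\min\{\ell_3(g),2\,\sys(g)\}\qquad\text{for all }g\in\mathcal U.
\end{equation}
For $g\in\mathcal U$ the number $\ell_3(g)$ is the length of a simple closed geodesic. For an ellipsoid it equals $\ell(\eta)$.
\end{bigthm}

Theorem~\ref{A} contains \eqref{BSformula}, which is not used in the proof. No ellipsoid is excluded: the axes may have any ratios, $\eta$ may be degenerate, and the two terms of the minimum may coincide.

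Both sides of \eqref{formula} make sense for all metrics, and we will see that ``$\le$'' holds whenever the curvature is positive. It is therefore natural to ask whether \eqref{formula} holds for every convex surface. It does not.

\begin{bigthm}\label{B}
There is a smooth metric $g$ of positive curvature on $S^2$ with
\[
c_{HZ}(D_gS^2)<\min\{\ell_3(g),2\,\sys(g)\}.
\]
\end{bigthm}

The example is close to the doubled equilateral triangle of Calabi and Croke \cite{Croke}. We do not determine its capacity, and the proof of Theorem~\ref{A} gives no explicit size for $\mathcal U$.

\head{Structure of the proof.}
Steps 1 and 2 give a lower and an upper bound that need no closeness to an ellipsoid. Step 3 shows that these bounds, together with \eqref{twosys}, match near ellipsoids. Step 4 proves Theorem~\ref{B}.

\head{Liouville forms with poles, Step 1.}
Let $\gamma$ be a simple closed geodesic. If $\sigma$ is a geodesic segment or a closed geodesic not contained in $\gamma$, let $i(\sigma,\gamma)$ be the number of times it meets $\gamma$. Let $2\rho(\gamma)$ be the mean number of zeros per period of a nonzero normal Jacobi field along $\gamma$. For the $k$-fold cover of $\gamma$, with either orientation, we set $i(\gamma^k,\gamma):=2\lfloor k\rho(\gamma)\rfloor$.

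\begin{theorem}\label{lower}
Let $\gamma$ and $\delta$ be simple closed geodesics on $(S^2,g)$ meeting in exactly two points. Let $\mu,\kappa>0$ and $\nu\ge0$, and put
\[
\cro(\sigma):=\mu\,i(\sigma,\gamma)+\nu\,i(\sigma,\delta),\qquad m:=4\mu+2\nu+\kappa .
\]
If $\nu=0$, no geodesic $\delta$ is required. Assume that
\begin{enumerate}
\item[(i)] for some $\theta<1$ and $C$, all geodesic segments $\sigma\not\subset\gamma\cup\delta$ satisfy $\cro(\sigma)\le\theta\ell(\sigma)+C$;
\item[(ii)] all closed geodesics $\sigma$, prime or not, satisfy $\ell(\sigma)-\cro(\sigma)\ge\kappa$;
\item[(iii)] $m\le\ell(\gamma)$ and $\kappa\le2\mu$, and if $\nu>0$ also $m\le2\ell(\delta)$ and $\kappa\le2\nu$.
\end{enumerate}
Then $c_{HZ}(D_gS^2)\ge m$.
\end{theorem}

Liouville forms with poles along symplectic surfaces were used for embedding problems by Biran \cite{Biran} and, with weights and singular surfaces, by Opshtein \cite{Ops}. Here they produce a Hamiltonian instead. The advantage is that the condition (i) on arbitrary geodesics can hold with room to spare, so that sharp information is needed only about short closed geodesics.

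\head{Symplectic homology and curve shortening, Step 2.}
Bimmermann and Sohn predicted that local coefficients should give an upper bound by a three-parameter min--max value \cite[Sec.~4]{BS}. The next theorem confirms this for Riemannian metrics and locates the value.

\begin{theorem}\label{upper}
Every metric $g$ on $S^2$ satisfies $c_{HZ}(D_gS^2)\le\ell_3(g)$. For every simple closed geodesic $\gamma$,
\[
\ell_3(g)\le\sup\{\ell(\sigma)\mid\sigma\text{ a simple closed geodesic, }\sigma=\gamma\text{ or }i(\sigma,\gamma)\le2\}.
\]
If $g$ has positive curvature, then $\ell_3(g)$ is the length of a simple closed geodesic.
\end{theorem}

\head{Perturbed ellipsoids, Step 3.}
Under perturbation $\eta$ may split into many closed geodesics. We apply Theorems~\ref{lower} and~\ref{upper} to the longest of them if $\rho(\eta)<2$, and to the shortest if $\rho(\eta)=2$.

\head{Curves of genus one, Step 4.}
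The bounds $\ell_3$ and $2\,\sys$ come from operations of genus zero. Theorem~\ref{B} uses the elliptic curves of the anticanonical pencil on a del Pezzo surface. It follows from a theorem of Lu \cite{Lu} and the following embedding.

\begin{theorem}\label{embedding}
There are a metric $g$ of positive curvature on $S^2$ and $0<m<\min\{\ell_3(g),2\,\sys(g)\}$ such that $D_gS^2$ embeds symplectically into $(\C\mathrm P^2\#8\overline{\C\mathrm P}{}^2,\omega)$ for a form with $[\omega]=m\,c_1$.
\end{theorem}

\section{Step 1: Liouville forms with poles}

We use the convention $\iota_{X_H}\omega=-dH$. The characteristics on the boundary of a domain $\{H\le0\}$ are oriented by $X_H$. If $\lambda'$ is a primitive of $\omega$ with Liouville field $Z$, then $dH(Z)=\lambda'(X_H)$.

\subsection{From Liouville forms to admissible Hamiltonians}
On $\C^2$ let $\lambda_0$ be the radial primitive and $N=\pi|z|^2$. The flow of $N$ is the Hopf flow, of period $1$. Fix finitely many complex lines $L_j$ through $0$ and weights $w_j>0$ with sum $w$. On $L_j^\perp\cong\C$ let $y_j=\pi|\cdot|^2$ and $\varphi_j\in\R/\Z$ be the area and angle coordinates. Put
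\[
\lambda_{\rm mod}:=\lambda_0-\textstyle\sum_jw_j\,d\varphi_j .
\]

\begin{proposition}\label{flow}
Let $(W,\omega)$ be compact and let $m'>w$. Suppose that a neighborhood of $\Sigma\subset W$ is identified symplectically with a neighborhood of $\bigcup L_j$ in the closed ball $\{N\le m'\}$, with $\Sigma$ corresponding to the lines. Let $\lambda'$ be a primitive of $\omega$ on $W\setminus\Sigma$ that equals $\lambda_{\rm mod}$ near $\Sigma$ and is positive on the characteristics of $\partial W\setminus\Sigma$. If all closed characteristics of $\partial W\setminus\Sigma$ have $\lambda'$-action at least $\kappa'>0$, then $c_{HZ}(W)\ge w+\kappa'$.
\end{proposition}

\begin{proof}
The Liouville field $Z$ of $\lambda'$ points outward along $\partial W\setminus\Sigma$. Near $\Sigma$ we have $Z(N)=N-w$, and $Z(y_j)=-w_j+O(\sqrt{y_j})$ away from the origin. Hence for $\eps_2\ll\eps_1\ll1$ the field $Z$ points into
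\[
V:=\{N<\eps_1\}\cup\textstyle\bigcup_j\{y_j<\eps_2\}\subset W
\]
along its frontier. So the backward flow is complete on $W\setminus\Sigma$, and a forward orbit that enters $V$ stays there as long as it exists.

Set $F=(N-w)/(m'-w)$ on $V$ and $F=1$ on $\partial W$. Extend $F$ along backward orbits by $Z(F)=F$. The two prescriptions agree because $V$ is forward invariant, and they define a smooth function on an open set. On the remaining points, whose forward orbits never reach $V\cup\partial W$, put $F=0$. Nearby points need a long time to reach $V\cup\partial W$, so $F$ is continuous. It is smooth where $F\ne0$, its minimum is $-w/(m'-w)$, and $F^{-1}(1)=\partial W$.

The flows of $Z$ and $X_F$ commute, since $\mathcal L_Z\omega=\omega$ and $Z(F)=F$. Take a nonconstant periodic orbit of $X_F$ in $\{F\neq0\}$ and move it forward by $Z$ until it meets $V$ or $\partial W$. Its period and the sign of $F$ do not change. In the first case it is a Hopf circle, of period $m'-w$. In the second case $F>0$, and the orbit is a closed characteristic whose period is its action. The Hopf circles in $\partial W$ show that $m'-w\ge\kappa'$. Thus the periods are at least $m'-w$ on $\{F<0\}$ and at least $\kappa'$ on $\{F>0\}$.

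Let $f$ be nondecreasing, zero near $\min F$, and constant near $0$ and near $1$. If $f'<m'-w$ on the negative axis and $f'<\kappa'$ on the positive axis, then $f\circ F$ is smooth and admissible. Its maximum can be made arbitrarily close to $w+\kappa'$.
\end{proof}

\subsection{Three symplectic surfaces}
Write $X=D_gS^2$ and $Y=\partial X$, and let $R$ be the geodesic vector field. We identify vectors with covectors. If $\nu=0$, everything that concerns $\delta$ or $\Sigma_0$ is to be omitted.

\begin{lemma}\label{surfaces}
There are symplectic discs $\Sigma_\pm\subset X$ of area $\ell(\gamma)$, bounded by the two orbits over $\gamma$, and a symplectic annulus $\Sigma_0\subset X$ of area $2\ell(\delta)$, bounded by the two orbits over $\delta$. They are transverse to $Y$. Any two of them meet only in a common point $o$, near which they are distinct complex lines in a Darboux chart. Both $\Sigma_++\Sigma_-$ and $\Sigma_0$ have zero intersection number with the zero section.
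\end{lemma}

\begin{proof}
Let $\Sigma_0$ consist of the vectors in $X$ tangent to $\delta$. Adding a small normal vector moves it off the zero section. Let $\Omega$ be a closed disc bounded by $\gamma$, let $o\in\delta$ be an interior point of $\Omega$, and let $(x_1,x_2)$ be Fermi coordinates at $o$ with $\delta=\{x_2=0\}$. Extend their germ to a diffeomorphism from $\Omega$ to a round disc centered at $0$ that takes $\delta\cap\Omega$ to a diameter. Put $\beta_0=x_1dx_2-x_2dx_1$.

Near $\partial\Omega$ let $r$ be the distance from $\gamma$ and $t$ the positively oriented arclength of the foot point. On a thin collar $\beta_0(\partial_t)>0$, and $\beta_0$ and $dt$ have the same nonzero sign on the normal of $\delta$. As $|dt|=1+O(r^2)$, there is a nonincreasing function $h(r)$, supported in this collar, with $h(0)=1$, $h'(0)<0$ and $|h\,dt|<1$ for $r>0$. Let $\chi$ be a cutoff that vanishes near $\gamma$ and equals $1$ outside a smaller closed collar on which $h'<0$. For small $\eps>0$ the form
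\[
\beta=h\,dt+\eps\chi\beta_0
\]
satisfies $d\beta>0$, has norm less than $1$ in the interior, and vanishes only at $o$. It is nonzero on the normal of $\delta$ except at $o$.

Let $\Sigma_\pm$ be the graphs of $\pm\beta$. Their symplectic orientations project to opposite orientations of $\Omega$, so their intersection numbers with the zero section cancel. In the complex Darboux coordinates $z_k=\eps^{-1/2}p_k+i\eps^{1/2}x_k$ at $o$, the three surfaces are $\{z_1=\pm iz_2\}$ and $\{z_2=0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}
Put $w_\pm=2\mu$ and $w_0=2\nu$, so that $m=w+\kappa$, and fix $m'\in(w,m)$. By (iii), the interior of each $\Sigma_j$ contains a disc $\Delta_j\ni o$ of area $m'$. The symplectic neighborhood theorem gives product neighborhoods of the $\Sigma_j$, with normal coordinate $z\in\C$, which extend the unitary splittings $L_j\oplus L_j^\perp$ at $o$. We write $y=\pi|z|^2$ and $\varphi=\arg z/2\pi$. These neighborhoods also extend the chart at $o$ to an identification of a neighborhood of $\bigcup\Delta_j$ with a neighborhood of $\{N\le m'\}\cap\bigcup L_j$ in $\C^2$.

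Near $\partial\Sigma_j$ choose coordinates $(x,t)$ on $\Sigma_j=\{x\le0\}$ with area form $dx\wedge dt$. Along $\partial\Sigma_j$ the normal planes are $\omega$-orthogonal to $R$, hence tangent to $Y$. So locally
\[
X=\{x+G(t,z)\le0\},\qquad G=O(|z|^2).
\]

\head{The polar part.}
By Lemma~\ref{surfaces}, $\sum w_j[\Sigma_j]$ is dual to $0\in H^2(X;\R)$. Hence there is a closed $1$-form $\vartheta$ on $X\setminus\bigcup\Sigma_j$ which equals $w_j\,d\varphi$ near $\Sigma_j\setminus\{o\}$, and $\sum w_j\,d\varphi_j$ near $o$, up to smooth forms. Since $\bigcup\Delta_j$ is contractible, we can add an exact form so that
\[
\lambda':=\lambda-\vartheta
\]
equals $\lambda_{\rm mod}$ near $\bigcup\Delta_j$.

Blow up $Y$ along the link $\bigcup\partial\Sigma_j$ by passing to polar coordinates in $z$. The result is a compact manifold $\widetilde Y$ bounded by tori, and $R$ and $\vartheta$ extend smoothly to it. Let $A_\gamma$ be the Birkhoff annulus of unit vectors along $\gamma$ that point to one side, co-oriented by $R$. By Stokes' theorem it is bounded by the two orbits over $\gamma$, both oriented by $R$. The same holds for $A_\delta$. Since $Y$ is a rational homology sphere, a class in $H^1(\widetilde Y;\R)$ is determined by its values on the meridians. Therefore $[\vartheta]$ is dual to $2\mu A_\gamma+2\nu A_\delta$. A geodesic crosses $\gamma$ in alternating directions, and likewise $\delta$. For orbits off the link this gives
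\begin{equation}\label{link}
\int_{\dot\sigma}\vartheta=\cro(\sigma)\quad\text{for closed }\sigma,\qquad\int_{\dot\sigma}\vartheta=\cro(\sigma)+O(1)\quad\text{for segments},
\end{equation}
with a uniform error term.

\head{Averaging.}
We use the averaging argument from the theory of cross sections \cite{Sch,Fried}. Let $\phi^s$ be the flow of $R$ on $\widetilde Y$ and put
\[
\vartheta_T=\frac1T\int_0^T(\phi^s)^*\vartheta\,ds=\vartheta+du,\qquad u\in C^\infty(\widetilde Y).
\]
By (i) and \eqref{link}, $\vartheta_T(R)<1$ on $\widetilde Y$ for large $T$. On $\partial\widetilde Y$ the flow permutes the $\varphi$-circles and preserves their orientation, so $\vartheta_T(\partial_\varphi)>0$ there. Extend $u$ to a thin collar of $Y$, independently of $x$ near the link, multiply it by a cutoff in the collar direction, and add its differential to $\vartheta$. This does not affect \eqref{link} or the model near $\bigcup\Delta_j$. We now have
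\begin{equation}\label{positive}
\lambda'(R)\ge c_*\ \text{ on }\widetilde Y,\qquad\lambda'(-\partial_\varphi)\ge c_*\ \text{ near }\Sigma_j\setminus\operatorname{int}\Delta_j
\end{equation}
for some $c_*>0$. Indeed, at $z=0$ we have $\lambda(\partial_\varphi)=0$, while $\vartheta(\partial_\varphi)$ is a convex combination of $w_j$ and $\vartheta_T(\partial_\varphi)$.

\head{The domain.}
Let $W_\eps$ be obtained from $X$ by removing thin tubes around the surfaces $\Sigma_j\setminus\Delta_j$. Each tube is bounded by a \emph{wall} $\{y=\eps\}$ and is closed near $\partial\Delta_j$ by a \emph{cap} $\{N=m',\,y\le\eps\}$. We round the inner corner, between cap and wall, along a small arc in the $(N,y)$-plane. We round the outer corners, between the wall and $Y$, as
\[
x+G(t,z)+e(y)=0,
\]
where $e$ decreases from $\eps$ to $0$ on $[\eps,2\eps]$, with an infinitely flat vertical tangent at $\eps$ and an infinitely flat horizontal tangent at $2\eps$.

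On the cap and the inner corner, the characteristic direction is a nonnegative combination of $X_N$ and $-\partial_\varphi$. On the wall it is $-\partial_\varphi$. On an outer corner it is a nonnegative combination of $-\partial_\varphi$ and $X_{x+G}$, and on $Y$ the latter is a positive multiple of $R$. By \eqref{positive} and $\lambda'(X_N)=N-w$, the form $\lambda'$ is positive on all characteristics once $\eps$ is small. So Proposition~\ref{flow} applies to $W_\eps$ with $\Sigma=\bigcup\Delta_j$.

\head{Closed characteristics.}
We claim that all their actions are at least $m'-w-o(1)$ as $\eps\to0$.

The cap and the inner corner are unions of invariant tori on which $N$ and $y$ are constant. A closed characteristic on such a torus is homologous to $k$ Hopf circles plus $l$ negatively oriented $\varphi$-circles, where $k,l\ge0$ are integers, not both zero. Its action is $k(N-w)+l(w_j-y)$. A circle in the wall has action $w_j-\eps$. Since $w_j\ge\kappa>m'-w$ by (iii), the claim holds for these characteristics.

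All other closed characteristics are $O(\eps)$-close to $Y$. Take a sequence of them with $\eps\to0$ and bounded action. By \eqref{positive} their lengths, measured in the blow-up, are bounded. A subsequence therefore converges to a closed Lipschitz curve in $\widetilde Y$, and the actions converge too. If the limit meets the interior of $\widetilde Y$, it is a closed orbit of $R$. Its action is then at least $\kappa$ by \eqref{link} and (ii).

Otherwise the limit lies in a boundary torus, say over $\gamma$, and projects to a $k$-fold cover of $\gamma$. Here $k\ge1$, because $t$ is nondecreasing along the characteristics and is constant only on circles in the wall. The velocity of the limit is a nonnegative combination of $R$ and $-\partial_\varphi$. In the universal cover of the torus, its $\varphi$-coordinate therefore never exceeds that of the orbit of $R$ with the same initial point. That orbit crosses $A_\gamma$ once for every two zeros of a Jacobi field. Hence the intersection number of the limit with $A_\gamma$ is an integer $l\le k\rho(\gamma)$. Its intersection number with $A_\delta$ is $k$. So its action is
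\[
k\ell(\gamma)-2\mu l-2\nu k\ \ge\ \ell(\gamma^k)-\cro(\gamma^k)\ \ge\ \kappa .
\]
The tori over $\delta$ are treated in the same way. This proves the claim.

Proposition~\ref{flow} now gives $c_{HZ}(X)\ge c_{HZ}(W_\eps)\ge m'-o(1)$. Let $\eps\to0$ and then $m'\to m$.\qed

\section{Step 2: Symplectic homology and curve shortening}

Let $\Lambda$ be the free loop space of $S^2$, and let $\Lambda^{<a}$ consist of the loops whose velocity has $L^2$-norm less than $a$. Let $\mathcal L$ be a local system of rank one over a field on $\Lambda$. It is trivial on the constant loops $S^2\subset\Lambda$. We use the following known implication:
\begin{equation}\label{twisted}
[S^2]=0\ \text{ in }H_2(\Lambda^{<a};\mathcal L)\quad\Longrightarrow\quad c_{HZ}(D_gS^2)\le a .
\end{equation}
By the filtered Viterbo isomorphism with local coefficients \cite{Abo,CHO}, the hypothesis says that the fundamental class vanishes in twisted symplectic homology below action $a$. The conclusion is then Irie's inequality \cite{Irie} in its twisted form; see \cite{AFO} and \cite[Sec.~1.2]{BK}. The coefficients are $\Z_2$ in \cite{Irie} and $\C$ in \cite{AFO}, and the field plays no role in the argument. We need characteristic two.

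\subsection{Proof of Theorem~\ref{upper}}
We have $\pi_1(\Lambda)\cong\pi_2(S^2)=\Z$. Let $\mathcal L$ have fiber $\mathbb F_4$ and holonomy $\tau\ne0,1$ along a generator. Let $u$ be a sweepout by loops of length less than $a$, which we reparametrize with constant speed. Restrict it to $\R\mathrm P^2\times[-1,1]$, where $\R\mathrm P^2\subset\R\mathrm P^3=SO(3)$. The pullback of $\mathcal L$ is trivial, so we obtain a class in $H_3(\Lambda^{<a},S^2;\mathcal L)$.

Its boundary in $H_2(S^2;\mathbb F_4)$ can be computed from $u^0$. The fibers of $A\mapsto\pm Ae_3$ are noncontractible circles, so these two maps have odd degree on $\R\mathrm P^2$. Each path $h\mapsto u^0_{A,h}$ covers the sphere once. The boundary is therefore $(1+\tau^{\pm1})[S^2]$, a nonzero multiple of $[S^2]$. By \eqref{twisted}, $c_{HZ}(D_gS^2)\le a$. This proves the first assertion.

Now apply the curve shortening flow to the nonconstant loops of a sweepout. By Grayson's theorem \cite{Gray}, each loop stays embedded, and either its length tends to zero or it subconverges smoothly to a simple closed geodesic. Suppose that all limiting lengths are less than $a$. The set of triples $(A,h,t)$ for which the evolved loop exists and is shorter than $a$ is open, and its fibers over $(A,h)$ are nonempty intervals. A partition of unity gives a continuous section $t(A,h)$ which vanishes for $|h|$ near $1$. Flowing for this time gives a new sweepout, so $\ell_3<a$.

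Apply this to the image of $u^0$ under an orientation-preserving diffeomorphism that takes the equator to $\gamma$. Each loop either is $\gamma$ or changes sides of $\gamma$ at most twice. The number of such changes does not increase along the flow \cite{Ang}. Thus every limit geodesic is $\gamma$ or meets $\gamma$ at most twice, and the second assertion follows.

The same argument, applied to nearly optimal sweepouts, shows that $\ell_3$ lies in the closure of the set of lengths of simple closed geodesics; note that $\ell_3>0$ by Lemma~\ref{three} below. On $S^2$ a limit of simple closed geodesics of bounded length is simple. This gives the last assertion.\qed

\begin{lemma}\label{three}
For any three points, $\ell_3(g)\ge d(q_1,q_2)+d(q_2,q_3)+d(q_3,q_1)$.
\end{lemma}

\begin{proof}
This is a standard degree argument. For a sweepout $u$, evaluation at $0,t,t'$ defines a map
\[
SO(3)\times[-1,1]\times\{0\le t\le t'\le1\}\to(S^2)^3
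\]
that sends the boundary to triples with a repeated point. Its degree mod $2$ over the distinct triples is the same as for $u^0$. That degree is $1$, because three points lie on exactly one circle. So some loop of $u$ passes through $q_1,q_2,q_3$.
\end{proof}

\section{Step 3: Perturbed ellipsoids}

\subsection{Geodesics on ellipsoids}
Let $E$ have semi-axes $a\ge b\ge c$ along the $x$-, $y$- and $z$-axes. Let $\gamma_x,\gamma_y,\gamma_z$ be its sections by the planes $x=0$, $y=0$, $z=0$, so that $\sys=\ell(\gamma_x)$. Put $m_0=\min\{\ell(\eta),2\,\sys\}$, and let $\F$ be the set of simple closed geodesics of length $\ell(\eta)$. The following proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{ell}
Every $\eta\in\F$ has the following properties.
\begin{enumerate}
\item[(a)] The prime closed geodesics outside $\F$ are of two kinds. One of the first kind is $\gamma_x$ or $\gamma_y$, or a meridian if $a=b$; it is shorter than $\eta$ and meets $\eta$ twice. One of the second kind is longer than $m_0$ and meets $\eta$ at least four times. The simple ones of the second kind have finitely many lengths, all greater than $\ell(\eta)$.
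\item[(b)] The number $\rho(\eta)$ does not depend on $\eta\in\F$ and is at most $2$. Distinct members of $\F$ meet twice if $\rho(\eta)<2$ and four times if $\rho(\eta)=2$.
\item[(c)] If $m_0=2\,\sys$, then $a>b$ and $0<\rho(\gamma_x)<\frac12$.
\item[(d)] Let $\nu_0=0$ if $m_0<2\,\sys$, and let $\nu_0>0$ be sufficiently small otherwise. Define $\mu_0$ by $4\mu_0+2\nu_0=m_0$. There is a constant $C$ such that all geodesic segments $\sigma\not\subset\eta\cup\gamma_x$ satisfy
\begin{equation}\label{crossing}
\mu_0\,i(\sigma,\eta)+\nu_0\,i(\sigma,\gamma_x)\le\ell(\sigma)+C.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l3E}
We have $\ell_3(E)=\ell(\eta)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{upper} and (a), $\ell_3(E)$ is one of $\ell(\gamma_x)\le\ell(\gamma_y)\le\ell(\eta)$. Contracting the $y$-axis maps $E$ onto the spheroid with semi-axes $a,c,c$, whose poles $(\pm a,0,0)$ are at distance $\frac12\ell(\gamma_y)$. This map does not increase lengths. If $b>c$, it strictly shortens every path from a pole to $(0,b,0)$. Lemma~\ref{three}, applied to these three points, gives $\ell_3(E)\ge\ell(\gamma_y)$, with strict inequality if $b>c$. If $b=c$, then $\ell(\gamma_y)=\ell(\eta)$.
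\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Let $g_n$ be smooth metrics converging in $C^2$ to the metric of $E$. It suffices to prove \eqref{formula} along a subsequence, and we pass to subsequences freely. The geodesic vector fields converge in $C^1$, and the curvatures have a uniform positive lower bound. By Toponogov's theorem \cite{Kl}, the simple closed geodesics of the $g_n$ have uniformly bounded length.

\head{The selected geodesic.}
Choose a closed interval around $\ell(\eta)$ that contains no other length of a simple closed geodesic of $E$. Let $\F_n$ be the set of simple closed geodesics of $g_n$ with length in this interval. It is compact, and its members accumulate only on $\F$ as $n\to\infty$. It is nonempty by Theorem~\ref{upper}, because $\ell_3(g_n)\to\ell(\eta)$.

Distinct members of $\F_n$ meet at most twice if $\rho(\eta)<2$, and exactly four times if $\rho(\eta)=2$. For two sequences with different limits this follows from (b). If the limits agree, the rescaled normal distance between the two geodesics converges in $C^1$ to a nonzero periodic Jacobi field, which has $2\rho(\eta)$ simple zeros.

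Let $\gamma_n$ be a longest member of $\F_n$ if $\rho(\eta)<2$, and a shortest member if $\rho(\eta)=2$. We may assume $\gamma_n\to\eta\in\F$. Then
\begin{equation}\label{l3n}
\ell_3(g_n)\le\ell(\gamma_n).
\end{equation}
In the first case this holds because $\ell_3(g_n)$ is the length of a member of $\F_n$. In the second case, consider simple closed geodesics $\sigma_n$ longer than $\gamma_n$. Their limits lie in $\F$ or are of the second kind in (a). Either way $\sigma_n$ meets $\gamma_n$ at least four times for large $n$, so \eqref{l3n} follows from Theorem~\ref{upper}.

If $m_0<2\,\sys(E)$, put $m_n=\ell(\gamma_n)$. Otherwise $\gamma_x$ and $\gamma_x^2$ are nondegenerate by (c). In that case let $\delta_n$ be the closed geodesic of $g_n$ that continues $\gamma_x$, and put $m_n=\min\{\ell(\gamma_n),2\ell(\delta_n)\}$. In both cases $m_n\to m_0$. We will show that $c_{HZ}(D_{g_n}S^2)\ge m_n$. By \eqref{l3n}, \eqref{twosys} and Theorem~\ref{upper}, this proves \eqref{formula} for $g_n$.

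\head{The weights.}
Take $\mu_0,\nu_0$ from (d), with $\nu_0<\ell(\gamma_y)-\sys(E)$ if $\nu_0>0$. For a small $\eps>0$, independent of $n$, we apply Theorem~\ref{lower} to $\gamma_n,\delta_n$ with
\[
(\mu,\nu)=(1-\eps)(\mu_0,\nu_0),\qquad\kappa_n=m_n-(1-\eps)m_0\longrightarrow\eps m_0 .
\]
Condition (iii) holds for small $\eps$ and large $n$.

\head{Condition (i).}
For a segment inside $\eta$ or $\gamma_x$, replace the undefined crossing number in \eqref{crossing} by the number of zeros of a nonzero normal Jacobi field. Applying \eqref{crossing} to nearby geodesics shows that it still holds, with a larger $C$.

Fix $T$ and consider $g_n$-geodesic segments $\sigma_n\not\subset\gamma_n\cup\delta_n$ of length $T$ that converge to $\sigma$. For large $n$, the crossing numbers of $\sigma_n$ are at most the corresponding numbers for $\sigma$. This follows from transversality, or, if $\sigma$ lies in $\eta$ or $\gamma_x$, from the convergence of the rescaled normal distance to a Jacobi field. So for large $n$ all such segments of length $T$ satisfy $\cro\le(1-\eps)(T+C)$. Since $T$ is arbitrary, subdivision gives (i) with constants $\theta_n\to1-\eps$.

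\head{Condition (ii).}
Iterating (i) gives $\cro(\sigma)\le\theta_n\ell(\sigma)$ for all closed geodesics of $g_n$; for covers of $\gamma_n$ and $\delta_n$ we again use nearby geodesics. Suppose that $\ell(\sigma_n)-\cro(\sigma_n)<\kappa_n$ for closed geodesics $\sigma_n$ of $g_n$. Then
\[
\ell(\sigma_n)<\kappa_n/(1-\theta_n)\longrightarrow m_0 .
\]
So the $\sigma_n$ converge to a closed geodesic $\sigma$ of $E$ of length at most $m_0$. By (a) there are three cases.

\emph{Case 1: $\sigma\in\F$.} Then $\sigma_n\in\F_n$, and $\sigma_n$ meets $\delta_n$ twice. Note that $\rho(\gamma_n)\to\rho(\eta)$, which covers the possibility $\sigma_n=\gamma_n$ below. If $\rho(\eta)=2$, then $i(\sigma_n,\gamma_n)\le4$. As $\gamma_n$ is a shortest member of $\F_n$,
\[
\ell(\sigma_n)-\cro(\sigma_n)\ge\ell(\gamma_n)-4\mu-2\nu\ge\kappa_n .
\]
If $\rho(\eta)<2$, then $i(\sigma_n,\gamma_n)\le2$, and the left side is at least $\eps m_0+2\mu-o(1)$.

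\emph{Case 2: $\sigma\notin\F$ and $\nu_0=0$.} Then $\sigma$ is prime and of the first kind. So $\cro(\sigma_n)=2\mu<m_0/2$, and $\ell(\sigma_n)-\cro(\sigma_n)\ge\sys(E)-m_0/2-o(1)$.

\emph{Case 3: $\sigma\notin\F$ and $\nu_0>0$.} Then $2\mu_0+\nu_0=\sys(E)$, and $\sigma$ is $\gamma_y$, $\gamma_x$ or $\gamma_x^2$. For $\gamma_y$ we get
\[
\ell(\sigma_n)-\cro(\sigma_n)\ge\ell(\gamma_y)-\sys(E)-\nu_0-o(1).
\]
Otherwise $\sigma_n=\delta_n^k$ with $k\le2$, by nondegeneracy. By (c) we have $i(\delta_n^k,\delta_n)=0$, so
\[
\ell(\sigma_n)-\cro(\sigma_n)=k(\ell(\delta_n)-2\mu)\ge\nu_0-o(1).
\]

In Cases 2 and 3 the lower bounds tend to positive constants that do not depend on $\eps$. Choose $\eps m_0$ smaller than these constants. Then each case gives a contradiction, so (ii) holds for large $n$. Theorem~\ref{lower} yields $c_{HZ}(D_{g_n}S^2)\ge m_n$. The remaining assertions of Theorem~\ref{A} follow from Theorem~\ref{upper} and Lemma~\ref{l3E}.\qed

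\section{Step 4: Curves of genus one}

\subsection{A doubled triangle}
Fix a small $\eps>0$. Let $T$ be the triangle $ABC$ with $|AB|=|AC|=1$ and angle $\frac\pi3+2\eps$ at $A$. Let $P=3+O(\eps)$ be its perimeter and $S$ its double.

Tile the Euclidean plane by unit equilateral triangles, one family of whose edges is horizontal. We use coordinates $(x,t)$, where $t$ is the height in units of $\sqrt3/2$. Let $\T$ be the quotient of the plane by the lattice spanned by $(\frac32,\pm1)$. It consists of six triangles, with vertices $A=(0,0)$, $B=(1,0)$ and $C=(-1,0)$. Rotation by $2\pi/3$ about $A$ generates a $\Z_3$-action whose fixed points are these vertices. Mapping each triangle affinely onto $T$ defines an invariant, piecewise constant metric $g_T$. It is $O(\eps)$-close to the Euclidean metric, and $(\T,g_T)/\Z_3=S$.

Let $k_1=(3,0)$ and let $k_2,k_3$ be its rotations. These are primitive lattice vectors. Every horizontal circle in $\T$ has $g_T$-length $P$. Because $T$ is not equilateral, they can all be shortened at once.

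\begin{lemma}\label{leaves}
There is a homeomorphism $\psi_0$ of $\T$, $O(\eps)$-close to the identity in the Lipschitz norm, with $\operatorname{ess\,sup}|d\psi_0(k_1)|_{g_T}<P$.
\end{lemma}

\begin{proof}
For $0<\eps_2\ll\eps_1\ll\eps$, foliate $\T$ by the graphs $\Gamma_t$ of
\[
x\longmapsto t-\eps_1\cos\tfrac{2\pi x}3\,\sin\pi t+\eps_2\sin\tfrac{2\pi x}3\,\cos\pi t .
\]
Let $\varpi$ be the piecewise constant $1$-form that is $g_T$-dual to the horizontal $g_T$-unit vector. Then $\ell(\Gamma_t)=\int_{\Gamma_t}\varpi+O(\text{slope}^2)$. For $|t|<1$ away from the endpoints, $\Gamma_t$ crosses four slanted edges with an end of type $A$. Two of them start from $(0,0)$, and we call the crossing heights $t_A,t_A'$. The other two start from $(\pm1,0)$, and we call the heights $t_B,t_C$. Across these edges the tangential part of $\varpi$ jumps by $\pm d$, where
\[
d=\cos(\tfrac\pi3-\eps)-\cos(\tfrac\pi3+2\eps)>0,
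\]
and across all other edges it is continuous. Comparison with the horizontal circle through $A$ gives
\[
\int_{\Gamma_t}\varpi=P+d\,\bigl(|t_A|+|t_A'|-|t_B|-|t_C|\bigr).
\]

First let $|t|$ be small and put $s=|t_B|+|t_C|$. The formula for $\Gamma_t$ gives
\[
|t_A|,|t_A'|\le(1-\tfrac{\eps_1}2)|t|,\qquad s\ge\max\{(2-O(\eps_2))|t|,\ \tfrac12\eps_2\},\qquad s=O(|t|+\eps_2).
\]
The slope is $O(s)$, so $\ell(\Gamma_t)\le P-\frac14d\eps_1s+O(s^2)$. This is less than $P$ for $|t|\le t_0$ and all small $\eps_2$, where $t_0$ depends only on $\eps$ and $\eps_1$.

Next let $t_0\le t\le1-t_0$. If $\eps_2=0$, then $t_A,t'_A\le t-\frac12\eps_1\sin\pi t$ and $t_B,t_C\ge t+\frac12\eps_1\sin\pi t$. Hence
\[
\ell(\Gamma_t)\le P-2d\eps_1\sin\pi t+O(\eps_1^2\sin^2\pi t)<P,
\]
and this persists for small $\eps_2$. Thus $\max_t\ell(\Gamma_t)<P$.

Let $\psi_0(\cdot,t)$ parametrize $\Gamma_t$ with constant speed, normalized so that the displacement in $x$ has mean zero. Then $|d\psi_0(k_1)|_{g_T}=\ell(\Gamma_t)$. It remains to check the Lipschitz bound. The speed of the graph parametrization is piecewise smooth, equals $1+O(\eps)$, and has $t$-derivative $O(\eps)$. It jumps by $O(\eps)$ at the six slanted edges, where the crossing points move with speed $O(1)$ as $t$ varies. There are at most two crossings with horizontal edges. There the jump is $O(\eps|\text{slope}|)$, and the crossing points move with speed $O(1/|\text{slope}|)$. So the arclength function has $t$-derivative $O(\eps)$, as required.
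\end{proof}

Choose $m\in(P-\eps,P)$ and $\eps_3\in(0,\eps)$ with $(1+\eps_3)\operatorname{ess\,sup}|d\psi_0(k_1)|_{g_T}<m$. Put
\[
\Delta=\{p\mid\langle p,k_j\rangle\le m,\ j=1,2,3\},\qquad r_0=\eps_3/20 .
\]
Let $U\subset S$ be the union of the open discs of radius $r_0$ about the vertices. Let $D'$ be the codisk bundle of radius $1+\eps_3$ over the smooth flat surface $S\setminus U$.

\begin{lemma}\label{squeeze}
The set $D'$ embeds symplectically into the smooth part of $(\T\times\operatorname{int}\Delta)/\Z_3$. Its zero section is mapped onto the complement in $\T/\Z_3$ of three discs about the vertices.
\end{lemma}

\begin{proof}
\emph{Smoothing.} Near an edge $\{t=0\}$ we have $g_T=d(\alpha x+\alpha'|t|)^2+\alpha''dt^2$ with $\alpha'=O(\eps)$. The shear $x\mapsto x+(\alpha'/\alpha)|t|$ makes this smooth. Cut off these shears in thin strips along the edges and near the vertices. We obtain an equivariant homeomorphism $f$, $O(\eps)$-close to the identity in the Lipschitz norm, such that $f_*g_T$ is smooth except very near the vertices. Over $U$ interpolate from $f_*g_T$ to $1-O(\eps)$ times the Euclidean metric. This gives a smooth invariant metric $g'\le f_*g_T$ which is $O(\eps)$-close to the Euclidean one and equals $f_*g_T$ over $S\setminus U$. Mollifying $f\circ\psi_0$ gives a diffeomorphism $\psi$, $O(\eps)$-close to the identity in $C^1$. By convexity of the norm we may assume
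\begin{equation}\label{speed}
(1+\eps_3)\,|d\psi(k_1)|_{g'}<m .
\end{equation}

\emph{Squeezing.} Let $V_s$ be the vector field generating the linear isotopy from the identity to $\psi$. It is $O(\eps)$ in $C^1$. Let $e_1=k_1/3$, viewed as a Euclidean unit covector. Let $\chi(p)$ be a fixed cutoff, equal to $1$ for $|p-e_1|\le\frac2{10}$ and to $0$ for $|p-e_1|\ge\frac3{10}$. Let $\Psi$ be the time-one map of the sum of $\chi(p)\langle p,V_s(q)\rangle$ and its two rotations, which have disjoint supports. Then $\Psi$ is equivariant and is the identity near the zero section, and its flow lines have length $O(\eps)$.

Suppose that $\Psi(q,p)=(q',p')$ with $|p'|_{g'}\le1+\eps_3$. Then $|p|\le1+O(\eps)$. If $|p-e_1|\ge\frac1{10}$, then
\[
\langle p,e_1\rangle\le1-\tfrac1{200}+O(\eps)<m/3 .
\]
Otherwise the flow line stays in $\{\chi=1\}$, where the flow is the cotangent lift of the isotopy. Then $\langle p,k_1\rangle=\langle p',d\psi(k_1)\rangle<m$ by \eqref{speed}. By symmetry the same holds for $k_2$ and $k_3$. So $\Psi^{-1}$ maps the codisk bundle of $g'$ of radius $1+\eps_3$ into $\T\times\operatorname{int}\Delta$. Now pass to the quotient and restrict to $D'$.
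\end{proof}

\subsection{Proof of Theorem~\ref{embedding}}\mbox{}

\head{The closed manifold.}
The toric orbifold with moment triangle $\Delta$ compactifies $\T\times\operatorname{int}\Delta$. It is the cubic surface with three $A_2$-singularities, and it satisfies $[\omega]=m\,c_1$ and $c_1^2=3$. The group $\Z_3$ permutes these singularities and fixes only the points $A,B,C$ of the zero section. The quotient therefore has four $A_2$-singularities and $c_1^2=1$.

In a small neighborhood of each singularity, form the minimal resolution by two toric symplectic cuts of equal size. Call the result $(M,\omega)$. It still contains $D'$. The resolution is crepant, so
\[
b_1(M)=0,\qquad c_1^2=1,\qquad c_1\cdot[\omega]=m>0 .
\]
A closed symplectic four-manifold with $c_1\cdot[\omega]>0$ is rational or ruled \cite{Liu,OO}. Hence $M$ is diffeomorphic to $\C\mathrm P^2\#8\overline{\C\mathrm P}{}^2$.

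Near $A$, $B$ or $C$ there are linear Darboux coordinates in which the rotations act by $(e^{i\theta}z_+,e^{-i\theta}z_-)$ and the zero section is $\{z_-=\bar z_+\}$. In the toric picture of the quotient, the zero section lies over the bisector of the moment wedge and meets each fiber in one orbit of the rotation circle. After the two cuts the bisector ends at the middle vertex, where this circle acts with weights $(1,-1)$. In the standard chart at that vertex, the Lagrangian over the bisector is again of the form $\{w_-=\bar w_+\}$, so it is smooth. Thus the zero section of $D'$ extends to a Lagrangian sphere $L\subset M$. By the relative Lagrangian neighborhood theorem, a neighborhood of $D'\cup L$ in $T^*L$ embeds symplectically into $M$.

The same construction works if we replace the small resolutions by small symplectic smoothings, that is, by $A_2$ Milnor fibers. In the almost toric picture \cite{Sym}, the vertex of the wedge is then replaced by three nodes on the bisector, and $L$ closes up along the vanishing thimble of the outermost node. The Milnor fibers are exact and have $c_1=0$. So the three invariants above are unchanged, and now $[\omega]=m\,c_1$.

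\head{The metric.}
Round off the cone points of $S$ inside $U$, keeping the curvature nonnegative. We regard the result as a smooth metric $g_1$ on $L$ that agrees with the given one on $S\setminus U$. Write the cone metric near a vertex as $dr^2+r^2d\theta^2$. For small $s>0$, the choice of $r_0$ allows a function $\varrho$ on $[2r_0,\frac14]$ with
\[
\varrho=sr\text{ near }2r_0,\qquad\varrho=r\text{ near }\tfrac14,\qquad\varrho\le r,\qquad0<\varrho'<1+\eps_3 .
\]
Let $g_s$ be $s^2g_1$ on the discs $\{r\le2r_0\}$, be $d\varrho^2+\varrho^2d\theta^2$ for $2r_0\le r\le\frac14$, and be $g_1$ elsewhere. Then $(L,g_s)$ is isometric to $S$ with its cone points rounded at scale $sr_0$. Its codisk bundle lies in $D'$ outside these discs and is $O(s)$-close to the zero section over them. So it embeds into $M$ for small $s$.

An arbitrarily small conformal change replaces the curvature form by a convex combination with a positive area form. We obtain a metric $g$ of positive curvature whose codisk bundle still embeds into $M$.

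\head{The two lengths.}
By Lemma~\ref{three}, applied near the vertices, $\ell_3(g)\ge P-o(1)>m$. A shortest closed geodesic of $g$ is simple \cite{CC}, so each side of it has total curvature $2\pi$. The curvature is concentrated in three tiny caps, each carrying $\frac{4\pi}3+O(\eps)$. Hence the geodesic either meets two caps, or meets one cap and separates the other two. In both cases it joins a cap to the opposite side of $T$, up to a small error. Therefore $2\,\sys(g)\ge2\sqrt3-O(\eps)>m$.\qed

\subsection{Proof of Theorem~\ref{B}}
We use the following result of Lu \cite[Prop.~1.7 and Thm.~1.10]{Lu}, which builds on work of Liu and Tian \cite{LT}. Let $M$ be a closed symplectic manifold of dimension at least four, and let $W\subset M$ be a compact domain with connected boundary. Suppose that a Gromov--Witten invariant of any genus, in a class $Q$, is nonzero. Suppose also that its insertions include a point and a rational homology class represented in $M\setminus W$. Then $c_{HZ}(W)\le\omega(Q)$.

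Let $W=D_gS^2\subset M$ be as in Theorem~\ref{embedding}, and let $Q$ be Poincar\'e dual to $c_1$. Since $c_1$ vanishes on $W$, the class $Q$ is represented in $M\setminus W$. The symplectic form on a rational surface is unique up to deformation and diffeomorphism \cite{LL}, so we may compute invariants on a del Pezzo surface of degree one.

There all curves in the class $Q$ are reduced and irreducible, and they form a pencil with a single base point. Exactly one of them passes through a generic point $q$, and it is smooth of genus one. Its normal bundle, twisted by $-q$, is a nontrivial line bundle of degree zero and so has no cohomology. Hence the curve is regular, and the genus one invariant of $Q$ with a point insertion is $1$. Further insertions of $Q$ multiply it by $Q\cdot Q=1$. Therefore
\[
c_{HZ}(D_gS^2)\le\omega(Q)=m<\min\{\ell_3(g),2\,\sys(g)\}.\tag*{\qed}
\]

\appendix
\section{Period map and crossing estimates}\label{app}

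We prove Proposition~\ref{ell}. It is immediate for the round sphere, so assume $a>c$. For the separation of variables see \cite[Sec.~3.5]{Kl} and \cite[App.~A]{BS}.

\head{Separation of variables.}
In Liouville coordinates the metric is $(v(\xi)-u(\zeta))(d\xi^2+d\zeta^2)$, where $u\in[c^2,b^2]$ and $v\in[b^2,a^2]$ are the elliptic coordinates. On a spheroid one of $u,v$ is constant. In the time $d\tau=d\ell/(v-u)$, a geodesic satisfies
\[
\dot\xi^2=v-s,\qquad\dot\zeta^2=s-u
\]
for a constant $s\in[c^2,a^2]$. The prime closed geodesics with $s\in\{c^2,b^2,a^2\}$ are the principal ellipses and, on a spheroid, the meridians.

For other $s$, let $e_1\le e_2<e_3\le e_4$ be the numbers $c^2,b^2,a^2,s$ in increasing order, and let $q(t)=\prod|t-e_j|$. Then $u$ oscillates over $[e_1,e_2]$ and $v$ over $[e_3,e_4]$. The geodesic crosses $\gamma_z$ and $\gamma_x$ at regular $\tau$-intervals
\[
T_z=\int_{e_1}^{e_2}\sqrt{t/q(t)}\,dt,\qquad T_x=\int_{e_3}^{e_4}\sqrt{t/q(t)}\,dt .
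\]
Integrals over degenerate intervals are understood as limits. We have $d\ell=(v-s)\,d\tau+(s-u)\,d\tau$. The first term contributes $I/2$ between consecutive crossings of $\gamma_x$, and the second contributes $J/2$ between consecutive crossings of $\gamma_z$, where
\[
I=2\int_{e_3}^{e_4}(t-s)\sqrt{t/q(t)}\,dt,\qquad J=2\int_{e_1}^{e_2}(s-t)\sqrt{t/q(t)}\,dt .
\]
These functions are continuous on $[c^2,a^2]$, with $I'=-T_x$ and $J'=T_z$. Their special values are
\[
(I,J)(c^2)=(\ell(\gamma_z),0),\qquad(I+J)(b^2)=\ell(\gamma_y),\qquad(I,J)(a^2)=(0,\sys).
\]

\head{The period map.}
Put $r=T_x/T_z$. Counting crossings of nearby geodesics gives $\rho(\gamma_z)=r(c^2)$ and $\rho(\gamma_x)=1/r(a^2)$, where these values are finite limits. The following monotonicity goes back to Klingenberg \cite{Kl}. We include a short proof.

\begin{lemma}\label{period}
We have $r>1$, and $r\to1$ as $s\to b^2$. The function $r$ is strictly decreasing on $(c^2,b^2)$ and strictly increasing on $(b^2,a^2)$.
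\end{lemma}

\begin{proof}
The measure $dt/\sqrt q$ has the same mass on $[e_1,e_2]$ and on $[e_3,e_4]$, because the corresponding cycles on the elliptic curve are homologous. So $r$ is the mean of $\sqrt t$ over the upper interval divided by its mean over the lower one. Hence $r>1$. As $s\to b^2$, both normalized measures concentrate at $b^2$.

Let $s=e_2$ increase. The density on $[e_3,e_4]$ is multiplied by a decreasing function, so the upper mean does not increase. On the lower interval put $t=e_1+(s-e_1)x$. The density becomes proportional to $[x(1-x)(e_3-t)(e_4-t)]^{-1/2}$. It is multiplied by an increasing function of $x$, while $t$ increases for fixed $x$. So the lower mean strictly increases. For $s=e_3$ the same argument, with $t=e_4-(e_4-s)x$, shows that the upper mean strictly increases and the lower mean does not increase.
\end{proof}

Since $(I+2J)'=(2-r)T_z$, the function $I+2J$ has a unique minimum point $s_0$ on $[c^2,b^2]$, and $s_0<b^2$ if $b>c$. If $r(c^2)\le2$, then $s_0=c^2$ and $\eta$ is $\gamma_z$, or any meridian if $b=c$. Otherwise $r(s_0)=2$, and $\eta$ is any geodesic with $s=s_0$; it winds once around the $z$-axis and oscillates twice. This is the description of $\eta$ in \cite{BS}. Part (a) will show that these choices make up all of $\F$. In all cases $\ell(\eta)=(I+2J)(s_0)$.

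On $(b^2,a^2)$ the derivative of $I+2J$ changes sign at most once, from positive to negative. Therefore
\begin{equation}\label{IJ}
I+2J>\ell(\eta)\ \text{ on }[c^2,b^2]\setminus\{s_0\},\qquad I+2J>m_0\ \text{ on }(b^2,a^2).
\end{equation}

\head{Crossings with $\eta$.}
Suppose $s_0>c^2$. Then $\eta$ is a graph over $\xi$ in the annulus $\{u\le s_0\}$, made of four monotone arcs that join the two boundary circles. At a given point, the slope $|d\zeta/d\xi|=\sqrt{(s-u)/(v-s)}$ of a geodesic increases with $s$. If $s>s_0$, all crossings with $\eta$ during one passage through the annulus have the same direction, so there is exactly one. If $s<s_0$, the same argument gives exactly one crossing with each of the four arcs per revolution. Thus
\begin{equation}\label{count}
i(\sigma,\eta)=i(\sigma,\gamma_z)\ \text{ if }s>s_0,\qquad i(\sigma,\eta)=2\,i(\sigma,\gamma_x)\ \text{ if }s<s_0 .
\end{equation}
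This holds exactly for closed geodesics, and up to a uniformly bounded error for segments. It is trivial if $\eta=\gamma_z$, which we may assume when $s_0=c^2$.

\head{Proof of (a).}
Since $I+J$ is strictly decreasing, $\gamma_x$ is shorter than $\eta$, and so is $\gamma_y$ unless $b=c$. Both meet $\eta$ twice. If $s_0>c^2$, then $\gamma_z$ meets $\eta$ four times and is longer than $\eta$ by \eqref{IJ}.

A closed geodesic with $s\notin\{c^2,b^2,a^2,s_0\}$ crosses $\gamma_x$ exactly $2n_x\ge2$ times and $\gamma_z$ exactly $2n_z$ times, where $n_z=rn_x>n_x$. By \eqref{count} it meets $\eta$ at least four times. By \eqref{IJ} its length is $n_xI+n_zJ\ge I+2J>m_0$. If $s>b^2$, it winds $n_z\ge2$ times around the $x$-axis and is not simple. If $s<b^2$, it is longer than $\eta$, and it is simple only if $n_x=1$. Then $r$ is an integer, which happens for finitely many $s$.

\head{Proof of (b).}
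If $s_0=c^2$, then $\rho(\eta)=r(c^2)\le2$. In this case $\F$ has several members only if $b=c$. They are then meridians, which meet twice, and $\rho(\eta)=1$. If $s_0>c^2$, then in a suitable longitude the members of $\F$ are the graphs of the translates of one periodic function. This function has two periods per revolution, with one maximum and one minimum in each. So distinct members meet four times, and the Jacobi field of the family has four zeros.

\head{Proof of (c).}
If $r(a^2)\le2$, then $I+2J$ is strictly increasing on $[s_0,a^2]$, so $\ell(\eta)<2\,\sys$. Hence $m_0=2\,\sys$ implies $r(a^2)>2$. This gives $\rho(\gamma_x)<\frac12$, and $a>b$ by Lemma~\ref{period}.

\head{Proof of (d).}
If $m_0=2\,\sys$, then by (c) we can choose $\nu_0>0$ with $I\ge2\nu_0$ wherever $r\le2$. This inequality is trivial if $\nu_0=0$. Transverse crossings persist under perturbation, so it suffices to prove \eqref{crossing} for $s\notin\{c^2,b^2,a^2,s_0\}$, with $C$ independent of $s$.

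Up to uniformly bounded errors, a segment of $\tau$-length $2kT_x$ has length $k(I+rJ)$, meets $\gamma_x$ in $2k$ points, and meets $\gamma_z$ in $2kr$ points. By \eqref{count} we must show
\[
I+rJ\ge4\mu_0+2\nu_0\ \text{ if }s<s_0,\qquad I+rJ\ge2\mu_0r+2\nu_0\ \text{ if }s>s_0 .
\]
For $s<s_0$ we have $r>2$, and the claim follows from \eqref{IJ}. For $s>s_0$ and $r\le2$,
\[
I+rJ=\tfrac r2(I+2J)+(1-\tfrac r2)I\ge\tfrac r2m_0+(2-r)\nu_0=2\mu_0r+2\nu_0 .
\]
For $s>s_0$ and $r>2$ we have $s>b^2$, so Lemma~\ref{period} gives $I=\int_s^{a^2}r\,dJ\ge r(\sys-J)$. Hence
\[
I+rJ\ge r\,\sys\ge\tfrac r2m_0\ge2\mu_0r+2\nu_0 .\tag*{\qed}
\]

\end{document}
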